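\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\ee}{\mathbf e}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}

\title{A Simpler Proof of the Weak Anchoring Theorem\\
for a Two-Dimensional Liquid Crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler, self-contained proof of the theorem of Alama, Bronsard and
Galv\~ao-Sousa on Ginzburg--Landau minimizers with weak anchoring of strength
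$\lambda=K\eps^{-\alpha}$. The theorem says that vortices sit on the boundary for
$\alpha<\frac12$ and in the bulk for $\alpha>\frac12$, and that they minimize a
Renormalized Energy. The proof rests on a maximum principle obtained by truncation,
and on a ball construction in which interior discs have radius $s^2$ while boundary
discs have radius $s$. It uses no Pohozaev identity and no core energies, and it
quotes only linear elliptic theory. One clause of the original statement needs
correction: up to the anchored boundary, the minimizers converge in $C^{1,\mu}$ for
$\mu<\alpha$, and we show that this fails in general for $\mu\ge\alpha$.
\end{abstract}

\section{Introduction}

In this paper we return to the model of weak anchoring for planar nematic liquid
crystals studied by Alama, Bronsard and Galv\~ao-Sousa \cite{ABG}, and give a
simpler proof of their main theorem. The order parameter is a map
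$u:\Omega\subset\R^2\to\C$, and a preferred value $g:\Gamma\to S^1$ on a component
$\Gamma$ of the $C^2$ boundary $\partial\Omega$ is enforced by a penalty:
\[
E_\eps(u)=\int_\Omega e_\eps(u)\,dx+\frac\lambda2\int_\Gamma|u-g|^2\,ds,\qquad
e_\eps(u)=\frac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\eps^2}.
\]
Here $\lambda=K\eps^{-\alpha}$, with $K>0$ and $0<\alpha\le1$. Minimizers solve
\begin{equation}\label{EL}
-\Delta u=\eps^{-2}(1-|u|^2)u\ \text{ in }\Omega,\qquad
\partial_\nu u+\lambda(u-g)=0\ \text{ on }\Gamma .
\end{equation}
There are three settings, in which $\Omega_0\Subset\Omega_1$ denote bounded simply
connected domains.

\smallskip\noindent{\bf Problem I:} $\Omega$ is bounded and simply connected,
$\Gamma=\partial\Omega$, and $u$ ranges over $H^1(\Omega;\C)$.

\smallskip\noindent{\bf Problem II:} $\Omega=\Omega_1\setminus\overline{\Omega_0}$,
$\Gamma=\partial\Omega_0$, and $u\in H^1(\Omega;\C)$ equals $1$ on $\partial\Omega_1$.

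\smallskip\noindent{\bf Problem III:} $\Omega=\R^2\setminus\overline{\Omega_0}$,
$\Gamma=\partial\Omega_0$, and $u\in H^1_{loc}$ tends at infinity to an unprescribed
constant of modulus one.

\smallskip
Put $\sigma=1$ in Problem I and $\sigma=-1$ in Problems II and III. The degree at a
boundary point and the Renormalized Energies are those of \cite{ABG}; they are
recalled in Sections \ref{sec:eta} and \ref{sec:W}.

\begin{theorem}\label{main}
Let $g\in C^2(\Gamma;S^1)$ have degree $\DD\ge1$, and let $u_\eps$ be minimizers for
Problem I, II or III. Every sequence $\eps\to0$ has a subsequence $\eps_n$ with the
following properties. There are a set $\Sigma=\{p_1,\dots,p_\DD\}$ of $\DD$ distinct
points of $\Omega\cup\Gamma$ and a harmonic map $u_*:\Omega\setminus\Sigma\to S^1$
such that
\begin{align}
u_{\eps_n}&\to u_* &&\text{in }C^{1,\mu}_{loc}(\Ob\setminus\Sigma)
   &&\text{for }0<\mu<\alpha,\label{c1}\\
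u_{\eps_n}&\to u_* &&\text{in }C^{1,\mu}_{loc}(\Ob\setminus(\Sigma\cup\Gamma))
   &&\text{for }0<\mu<1,\label{c2}\\
u_{\eps_n}/|u_{\eps_n}|&\to u_* &&\text{in }C^{1,\mu}_{loc}(\Ob\setminus\Sigma)
   &&\text{for }0<\mu<1.\label{c3}
\end{align}
Moreover:
\begin{enumerate}
\item[(a)] $u_*=g$ on $\Gamma\setminus\Sigma$.
\item[(b)] $\deg(u_*;p_i)=\sigma$ for every $i$.
\item[(c)] $\Sigma\subset\Gamma$ if $\alpha<\frac12$, and $\Sigma\subset\Omega$ if
$\alpha>\frac12$.
\item[(d)] There are $0<K_0<K_1$, depending only on $\Omega$ and $g$, such that for
$\alpha=\frac12$ we have $\Sigma\subset\Gamma$ if $K<K_0$, and $\Sigma\subset\Omega$
if $K>K_1$.
\item[(e)] The point $(p_1,\dots,p_\DD)$ minimizes the Renormalized Energy $W_\Gamma$
on $\Gamma^\DD$ if $\Sigma\subset\Gamma$, and the Renormalized Energy $W_\Omega$ on
$\Omega^\DD$ if $\Sigma\subset\Omega$.
\end{enumerate}
\end{theorem}

This differs from the statement in \cite{ABG} in one respect: there, \eqref{c1} is
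asserted for all $\mu<1$. For $\alpha=1$ the two statements agree. For $\alpha<1$ the
wider range is false in general, because $|u_\eps|$ has a boundary layer. So
\eqref{c1} cannot be improved, and \eqref{c2} and \eqref{c3} record what remains true
for all $\mu<1$.

\begin{proposition}\label{sharp}
Let $\alpha\le\mu<1$. If $x\in\Gamma\setminus\Sigma$ and $\partial_\nu u_*(x)\ne0$,
then $u_{\eps_n}$ does not converge to $u_*$ in $C^{1,\mu}$ on any neighborhood of $x$
in $\Ob$. Such a point $x$ exists whenever some $p_i$ lies on $\Gamma$, hence always
if $\alpha<\frac12$. It also exists in Problem I whenever $g\times\partial_\tau g<0$
somewhere, $\tau$ being the counterclockwise tangent.
\end{proposition}

\paragraph{Earlier work.}
The proof in \cite{ABG} follows the scheme of Struwe \cite{Struwe}, adapted to the
boundary as in Kurzke \cite{Ku} and Moser \cite{Moser}. A global gradient bound and
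two Pohozaev identities give $\eta$-compactness, and a two-step covering isolates the
vortex cores. The lower bounds, the degrees and the convergence are then drawn from
\cite{Struwe,Moser,BBH1,BBH2}. Part (e) is deduced from an energy expansion whose
proof is omitted. We know of no other proof of the theorem. Pohozaev identities also
underlie the later work on tangential anchoring \cite{ABvB} and on higher dimensions
\cite{BPW}. A $\Gamma$-convergence approach, for a different boundary penalty, is due
to Ignat and Kurzke \cite{IK}.

\paragraph{The method.}
We treat the three problems and all values of $\alpha$ and $K$ together. Three
observations replace the machinery just described.

First, a truncation shows that a minimizer which is nearly constant on a circle is
nearly constant inside it. Hence \emph{every} circle around a bad point, down to the
core scale, carries a definite amount of energy. This is $\eta$-compactness at all
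scales.

Second, an interior vortex costs $\pi$ per unit of $\ln r$ and a boundary vortex
costs $2\pi$. If interior discs have radius $s^2$ and boundary discs have radius $s$,
both cost $2\pi$ per unit of $\ln s$. One growth process with a bounded number of
discs then accounts for all the energy up to $O(1)$. The number, the degrees and the
location of the vortices follow at once.

Third, for (e) we move the cores of $u_\eps$ itself to other positions. Their energy
cancels in the comparison and is never computed.

Several ingredients are borrowed. Reflection and truncation arguments for
vector-valued minimizers are well known; see \cite{AF,INSZ}. The choice of a good
circle is the Courant--Lebesgue argument, and the function $F$ below comes from
\cite{Struwe,Moser}. Growing and merging discs is the idea of Jerrard \cite{Jerrard}
and Sandier \cite{Sandier}; for boundedly many discs see also
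\cite{BBH2,Struwe,GMS}. The test maps follow \cite{BBH2,Ku,ABG}, the barrier for
$1-|u|^2$ adapts \cite{BBH1}, and the choice of blow-up point is Schoen's
\cite{Schoen}. Robin estimates uniform in $\lambda$ appear, in $W^{1,p}$, in
\cite{ACGG}.

None of these results is assumed. Besides textbook linear theory \cite{GT} (the
Calder\'on--Zygmund, Morrey and interpolation inequalities, and local $W^{2,q}$
regularity), we use one fact \cite[Theorem 1.1]{JK}:
\begin{equation}\label{iso}
\Delta:W^{1,q}_0(O)\to W^{-1,q}(O)\ \text{ is an isomorphism if $O$ is a bounded
$C^1$ domain and }1<q<\infty .
\end{equation}
Unlike the $\eta$-compactness of \cite{ABG}, our argument applies only to minimizers.

\section{Some Basic Estimates}\label{sec:basic}

Throughout, $u=u_\eps$ is a minimizer, and
\[
\ell=1/\lambda,\qquad s_0=\max\{\sqrt\eps,\ \ell\}.
\]
In Problem II we set $g=1$ on $\partial\Omega_1$. Until the end of
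Section~\ref{sec:loc}, the positive constants $c,C$ depend only on $\Omega$ and $g$,
and $s_0$ is assumed small in terms of $\Omega$ and $g$. We regard the energy as a
measure,
\[
E(A)=E_\eps(u;A)=\int_{A\cap\Omega}e_\eps(u)+\frac\lambda2\int_{A\cap\Gamma}|u-g|^2 .
\]
For $x\in\Ob$ write $d(x)=\dist(x,\partial\Omega)$, $\omega_r(x)=B_r(x)\cap\Omega$ and
$C_r(x)=\partial B_r(x)\cap\Omega$. Since $\partial\Omega$ is $C^2$, we may fix
$r_0\le\frac13$ such that $d$ is $C^2$ where $d\le2r_0$ and the following holds. For
$d(x)<r\le r_0$, the set $\omega_r(x)$ is a Jordan domain of intrinsic diameter at most
$Cr$, bounded by the arc $C_r(x)$ and by one arc of $\partial\Omega$ of length at most
$Cr$. Furthermore $|C_r(x)|\ge r$, and $|C_r(x)|=\pi r+O(r^2)$ if $d(x)\le r^2$.

We begin with the comparison maps. Let $a=(a_1,\dots,a_\DD)$ consist of distinct
points of $\Omega\cup\Gamma$. Put $k_i=1$ if $a_i\in\Omega$, $k_i=2$ if
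$a_i\in\Gamma$, and $k=\sum k_i$. Fix $z_0\in\Omega_0$ and define
\[
U_a(z)=\prod_i\Big(\frac{z-a_i}{|z-a_i|}\Big)^{k_i}\ \text{ in I},\qquad
U_a(z)=\Big(\frac{z-z_0}{|z-z_0|}\Big)^{k}\prod_i\Big(\frac{z-a_i}{|z-a_i|}\Big)^{-k_i}
\ \text{ in II, III}.
\]
If $a_i\in\Gamma$, the chord $z-a_i$ turns by $\pi$ as $z$ runs around $\Gamma$, so the
square of its direction is a Lipschitz map $\Gamma\to S^1$ of degree one. Thus $U_a$ is
Lipschitz on $\partial\Omega$ and has the same degree as $g$ on each component. In
Problem III, $U_a\to1$ and $\nabla U_a=O(|z|^{-2})$ at infinity.

Let $\cA(a)$ be the set of maps $U=U_ae^{ih}$ that equal $g$ on $\partial\Omega$, where
$h\in W^{1,4}_{loc}(\Ob;\R)$, $\nabla h\in L^2(\Omega)$, and, in Problem III, $h$ has a
limit at infinity. By the above, $\cA(a)$ contains a map with $h$ Lipschitz and of
bounded support. Near $a_i$, the function $|\nabla U|^2-k_i^2|z-a_i|^{-2}$ is
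integrable and $|C_r(a_i)|=2\pi r/k_i+O(r^2)$. Hence the following limit exists:
\begin{equation}\label{calW}
\cW(U)=\lim_{\varrho\to0}\Big(\frac12\int_{\Omega\setminus\bigcup_iB_\varrho(a_i)}
|\nabla U|^2-\pi k\ln\frac1\varrho\Big).
\end{equation}

\begin{lemma}\label{upper}
$E_\eps(u)\le2\pi\DD\ln(1/s_0)+C$.
\end{lemma}

\begin{proof}
Fix $a\in\Omega^\DD$ and $U\in\cA(a)$ with $h$ Lipschitz. Multiplying $U$ by
$|z-a_i|/\eps$ in each $B_\eps(a_i)$ gives a map of energy at most
$\pi\DD\ln(1/\eps)+C$. Now take instead $a\in\Gamma^\DD$. In $\omega_\ell(a_i)$ write
$U=e^{i\psi}$ with $|\psi|\le C$, and replace $\psi$ by $\psi|z-a_i|/\ell$. The gradient
there is at most $C/\ell$, and the anchoring term is at most $C\lambda\ell=C$. So the
energy is at most $2\pi\DD\ln(1/\ell)+C$. Take the smaller of the two bounds.
\end{proof}

Let $\Pi$ be the nearest-point projection onto the closed unit disc. If $|u|>1$ on a set
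of positive measure, then $\Pi u$ has less energy than $u$. Hence $|u|\le1$, and by
\eqref{EL}, $u\in C^\infty(\Omega)\cap W^{2,q}_{loc}(\Ob)$ for all $q<\infty$. A second
truncation gives the maximum principle.

\begin{lemma}\label{maxp}
Let $x\in\Ob$, $r\le r_0$, $\ee\in S^1$ and $0<b<1$. If $u\cdot\ee\ge b$ on $C_r(x)$ and
$g\cdot\ee\ge b$ on $\partial\Omega\cap B_r(x)$, then $u\cdot\ee\ge b$ in $\omega_r(x)$.
\end{lemma}

\begin{proof}
Rotate so that $\ee=(1,0)$, and let $T(y_1,y_2)=(\max\{|y_1|,b\},y_2)$. The map $\Pi T$
is $1$-Lipschitz, fixes the points of the unit disc with $y_1\ge b$, and satisfies
$|y|\le|\Pi Ty|\le1$ for $|y|\le1$. So replacing $u$ by $\Pi Tu$ in $\omega_r(x)$ is
allowed, and it increases neither the potential nor the anchoring term. It lowers the
Dirichlet term by at least $\frac12\int_{\omega_r(x)\cap\{|u_1|<b\}}|\nabla u_1|^2$. By
minimality, $\min\{|u_1|,b\}$ is constant in $\omega_r(x)$. It equals $b$ on $C_r(x)$, so
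$|u_1|\ge b$ throughout, and $u_1\ge b$ by continuity.
\end{proof}

\section{$\eta$-compactness}\label{sec:eta}

For $x\in\Ob$ and $r\le r_0$ define
\[
F(x,r)=r\Big[\int_{C_r(x)}e_\eps(u)\,ds+\frac\lambda2\sum_{\Gamma\cap\partial B_r(x)}|u-g|^2\Big].
\]
By the coarea formula, for every Borel set $J\subset(0,r_0]$,
\begin{equation}\label{coarea}
E(\{y:|y-x|\in J\})\ge\int_JF(x,r)\,\frac{dr}r .
\end{equation}
Call a radius $r\ne d(x)$ \emph{admissible at $x$} if $\eps\le r\le r_0$ and either
$r\ge\ell$ or $r<\dist(x,\Gamma)$.

\begin{proposition}\label{eta}
For every $\delta>0$ there are $\eta_\delta,r_\delta>0$, depending only on
$\delta,\Omega,g$, with the following property. If $r\le r_\delta$ is admissible at $x$
and $F(x,r)\le\eta_\delta$, then for some $\ee\in S^1$,
\[
|u-\ee|\le\delta\ \text{ in }\omega_r(x),\qquad
|g-\ee|\le\delta\ \text{ on }\partial\Omega\cap B_r(x).
\]
\end{proposition}

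\begin{proof}
Write $F=F(x,r)$. By Cauchy--Schwarz, $\osc_{C_r(x)}u\le2\sqrt{\pi F}$. Since
$|C_r(x)|\ge r\ge\eps$, some point of $C_r(x)$ has $(1-|u|^2)^2\le4F$. At an endpoint of
$C_r(x)$ on $\Gamma$ we have $|u-g|^2\le2F\ell/r\le2F$, and at an endpoint on
$\partial\Omega_1$ we have $u=g$. Finally, $g$ oscillates by at most $Cr$ on
$\partial\Omega\cap B_r(x)$. So there is $\ee\in S^1$ such that, with
$\kappa=C(\sqrt F+r)$, we have $|u-\ee|\le\kappa$ on $C_r(x)$ and $|g-\ee|\le\kappa$ on
$\partial\Omega\cap B_r(x)$. If $\kappa<1$, Lemma~\ref{maxp} gives
$u\cdot\ee\ge1-\kappa$ in $\omega_r(x)$, and hence $|u-\ee|^2\le2\kappa$ there.
\end{proof}

The \emph{bad set} is the compact set
\[
S=\{x\in\Ob:|u(x)|\le\tfrac12\}\cup\{x\in\Gamma:|u(x)-g(x)|\ge\tfrac12\}.
\]
Put $\eta=\min\{\eta_{1/5},1\}$, and decrease $r_0$ so that $r_0\le r_{1/5}$. Then
\begin{equation}\label{etaS}
F(x,r)\ge\eta\qquad\text{whenever $x\in S$ and $r$ is admissible at $x$.}
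\end{equation}

\paragraph{Degrees.}
Suppose that $\partial B_r(x)$ misses $S$. The \emph{degree} of the disc is the winding
number of the loop that follows $u$ counterclockwise along $C_r(x)$. If $C_r(x)$ is an
arc, we close the loop by following $g$ along $\partial\Omega\cap B_r(x)$, with straight
segments from $u$ to $g$ at the two ends. The same definition, with $r$ small, gives
$\deg(u_*;p_i)$.

Outside $S$ the map $u$ does not vanish, and on $\partial\Omega\setminus S$ the segment
from $u$ to $g$ avoids $0$. So degrees are additive. In particular, if finitely many
disjoint closed discs contain $S$ in their interiors, their degrees add up to the degree
of $g$ on the positively oriented boundary $\partial\Omega$, which is $\sigma\DD$. In
Problem III we use here that $u$ has degree zero on large circles.

\paragraph{Cells.}
For $x\in\Ob$ and $s_0\le s\le1$, the \emph{cell} $Q(x,s)$ of \emph{size} $s$ is the
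closed disc with center $x$ and radius
\[
R(x,s)=\begin{cases}s^2&\text{if }d(x)>s^2\quad(\text{an interior cell}),\\
s&\text{if }d(x)\le s^2\quad(\text{a boundary cell}).\end{cases}
\]
The radius is strictly increasing and right-continuous in $s$, and
$R(x,3s)\ge3R(x,s)$ for $s\le\frac13$. This gives the \emph{tripling property}:
\begin{equation}\label{triple}
\text{if $Q(x,s)$ meets $Q(y,s)$ and $R(y,s)\le R(x,s)$, then }Q(y,s)\subset Q(x,3s).
\end{equation}
For $s\le r_0$, put $G(x,s)=2F(x,s^2)$ for an interior cell and $G(x,s)=F(x,s)$ for a
boundary cell. By \eqref{coarea}, the circles $\partial Q(x,s)$, $s\in J$, together carry
energy at least $\int_JG(x,s)\,ds/s$. By the choice of $s_0$ the radius $R(x,s)$ is
admissible, so $G(x,s)\ge\eta$ for $x\in S$.

Both kinds of cell obey the same lower bound.

\begin{lemma}\label{flux}
Let $x\in S$ and $s_0\le s\le r_0$. If $\partial Q(x,s)$ misses $S$ and the cell has
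degree $m$, then
\[
G(x,s)\ge2\pi\sigma m+\eta\,\mathbf 1_{\{m\ne\sigma\}}-C\Big(s+\frac{s_0}s\Big).
\]
\end{lemma}

\begin{proof}
If $\sigma m\le0$, this follows from $G\ge\eta$. If $\sigma m\ge1$, then since
$\eta\le1$ it suffices to prove $G\ge2\pi(2|m|-1)-C(s+s_0/s)$.

Let $r=R(x,s)$, and write $u=\rho e^{i\phi}$ along $C_r(x)$, with $\frac12\le\rho\le1$.
Then $\rho^{-2}\le1+4(1-\rho^2)$, and for any $\theta>0$ Young's inequality, used twice,
gives
\begin{equation}\label{young}
e_\eps(u)\ge\theta|\partial_\tau\phi|-\frac{\theta^2}{2\rho^2}+\frac{(1-\rho^2)^2}{4\eps^2}
\ge\theta|\partial_\tau\phi|-\frac{\theta^2}2-4\eps^2\theta^4 .
\end{equation}
For an interior cell take $\theta=1/r$. Then $F\ge2\pi|m|-\pi-8\pi\eps^2/r^2$, and the
claim follows because $\eps/r\le(s_0/s)^2$.

For a boundary cell take $\theta=2/r$. At each endpoint of $C_r(x)$ the angle between $u$
and $g$ is at most $2|u-g|$. So
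$\int_{C_r(x)}|\partial_\tau\phi|\ge2\pi|m|-Cr-2\sum|u-g|$, where the sum is over the
endpoints on $\Gamma$. Since $|C_r(x)|\le\pi r+Cr^2$, we get from \eqref{young}
\[
F\ge4\pi|m|-2\pi-Cr-C\frac{\eps^2}{r^2}+\sum\Big(\frac r{2\ell}|u-g|^2-4|u-g|\Big).
\]
Each term of the sum is at least $-8\ell/r$. As $r=s$ and $\eps,\ell\le s_0$, the claim
follows.
\end{proof}

\section{Locating the vortices}\label{sec:loc}

\begin{proposition}\label{loc}
If $s_0$ is small enough, there are points $x_1,\dots,x_\DD\in S$ such that:
\begin{enumerate}
\item[(i)] $|x_i|\le C$, and $|x_i-x_j|\ge c$ for $i\ne j$;
\item[(ii)] $S$ is covered by $\DD$ discs centered at the $x_i$, each of radius at most
$Cs_0$ and of degree $\sigma$;
\item[(iii)] $E\big(\R^2\setminus\bigcup_iB_t(x_i)\big)\le2\pi\DD\ln(1/t)+C$ for
$0<t\le1$;
\item[(iv)] each $x_i$ satisfies one of the alternatives
\[
d(x_i)\ge c\ \text{ and }\ \eps\lambda^2\ge c,\qquad\text{or}\qquad
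\dist(x_i,\Gamma)\le C\ell^2\ \text{ and }\ \eps\lambda^2\le C .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
All cells in this proof are centered in $S$.

\emph{Step 1: a first covering.} Fix an integer $M$ with $M\eta\ge4\pi\DD+1$. Since
$G\ge\eta$, any $M$ disjoint cells of size $s\le r_0$ carry energy at least
$M\eta\ln(s/s_0)$. By Lemma~\ref{upper}, this forces $s\le\sqrt{s_0}$. Let $s_1$ be the
first of the sizes $s_0,3s_0,9s_0,\dots$ at which there do not exist $M$ disjoint cells.
Then $s_1\le3\sqrt{s_0}$, so $3s_1<r_0$.

Choose a maximal disjoint family of cells of size $s_1$, taking boundary cells first. Its
set $X$ of centers has fewer than $M$ points. By \eqref{triple}, the set
$V=\bigcup_{x\in X}Q(x,3s_1)$ contains every cell of size $s_1$. So $V$ contains $S$ in
its interior. If $s_1>s_0$, it also contains $M$ disjoint cells of size $s_1/3$. In either
case,
\begin{equation}\label{start}
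E(V)\ge M\eta\ln\frac{s_1}{3s_0}.
\end{equation}

\emph{Step 2: growth.} Start from $s=3s_1$. While the cells $Q(x,s)$, $x\in X$, are
disjoint, let $s$ increase continuously. Whenever two of them meet, delete from $X$ the
center of the smaller one (of either, if the radii are equal), and jump from $s$ to $3s$.
Stop once $s\ge r_0$.

By \eqref{triple} the union of the cells only increases, so it always contains $S$ in its
interior. There are fewer than $M$ jumps. Hence the set $I\subset[3s_1,r_0)$ of sizes
passed with disjoint cells fills this interval up to a set of $ds/s$-measure at most
$M\ln3$. The circles $\partial Q(x,s)$, $s\in I$, are disjoint from one another and from
the interior of $V$.

Call $s\in I$ \emph{good} if all its cells have degree $\sigma$. Since the degrees add up
to $\sigma\DD$, there are then exactly $\DD$ cells. For $s\in I$, Lemma~\ref{flux} gives
\begin{equation}\label{sumG}
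\sum_{x\in X}G(x,s)\ge2\pi\DD+\eta\,\mathbf 1_{\{s\text{ not good}\}}-C\Big(s+\frac{s_0}s\Big).
\end{equation}
The last term has bounded integral against $ds/s$ on $[s_0,1]$. Integrate \eqref{sumG}
over $I$, add \eqref{start}, and compare with Lemma~\ref{upper}. This yields
\[
(M\eta-2\pi\DD)\ln\frac{s_1}{s_0}+\eta\int_{\{s\in I\text{ not good}\}}\frac{ds}s\le C .
\]
So all sizes in $[s_0,r_0]$ are good, except for a set of bounded $ds/s$-measure. In
particular there are good sizes $s_2\le Cs_0$ and $s_3\ge c$. Both have exactly $\DD$
cells, and each jump removes a cell, so no jump occurs between them. Let
$x_1,\dots,x_\DD$ be the common centers. The cells of size $s_2$ give (ii). The
disjointness of those of size $s_3$ gives $|x_i-x_j|\ge c$.

\emph{Step 3: the remaining energy.} For $s_2\le t\le s_3$, let $A(t)$ be the union of the
circles $\partial Q(x_i,s)$ with $s_2\le s\le t$. By \eqref{sumG},
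$E(A(t))\ge2\pi\DD\ln(t/s_0)-C$. Lemma~\ref{upper} then gives
\[
E(\R^2\setminus A(t))\le2\pi\DD\ln(1/t)+C .
\]
This proves (iii) for $s_2\le t\le s_3$. For $t<s_2$, (iii) follows from
Lemma~\ref{upper}, and for $t>s_3$ by monotonicity.

Also, the energy outside $A=A(s_3)$ is bounded. By \eqref{coarea} and \eqref{etaS}, we
conclude:
\begin{equation}\label{thin}
\begin{gathered}
\text{if the annulus $\{r<|y-x_i|<r'\}$ misses $A$}\\
\text{and almost all its radii are admissible, then $r'\le Cr$.}
\end{gathered}
\end{equation}

\emph{Step 4: proof of (iv).} Let $t=\max\{d(x_i),s_2^2\}$, so that $t\ge\eps$. Suppose
first that $t\le s_3^2$. For sizes $s\ge s_2$, the interior cells at $x_i$ have radius
less than $t$ and the boundary cells have radius at least $\sqrt t$. So the annulus
$\{t<|y-x_i|<\sqrt t\}$, which lies in $Q(x_i,s_3)$, misses $A$. If the nearest boundary
component is $\partial\Omega_1$, then \eqref{thin} gives $\sqrt t\le Ct$. If it is
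$\Gamma$, then \eqref{thin} gives $\sqrt t\le C\max\{t,\ell\}$.

Thus, whether or not $t\le s_3^2$, one of two things happens.
\begin{itemize}
\item The nearest component is $\Gamma$ and $t\le C\ell^2$. Since $d(x_i)\le t$ and
$\eps\le t$, this is the second alternative in (iv).
\item We have $t\ge c$. Then $d(x_i)\ge c>s_2^2$, and \eqref{thin} applies to
$\{\eps<|y-x_i|<s_2^2\}$. It gives $\ell^2\le s_2^2\le C\eps$, which is the first
alternative.
\end{itemize}

\emph{Step 5: the bound $|x_i|\le C$ in Problem III.} Let
$\overline{\Omega_0}\subset B_{R_0}(0)$. Consider radii $r$ with $R_0+1<r<\max_i|x_i|$ and
$|r-|x_j||>1$ for all $j$. On the circle $|y|=r$ we have $|u|\ge\frac12$, and the degree of
$u$ is $\DD-\#\{j:|x_j|<r\}\ge1$. So this circle carries energy at least $\pi/(4r)$. The
excluded radii have total length at most $2\DD$, so (iii) with $t=1$ bounds $\max_i|x_i|$.
\end{proof}

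Now let $\eps_n\to0$, and write $u_n$, $x_{i,n}$, and so on. Along a subsequence,
$x_{i,n}\to p_i$. By (i) and (iv), the $p_i$ are distinct points of $\Omega\cup\Gamma$.
Since
\[
\eps\lambda^2=K^2\eps^{1-2\alpha},
\]
and the constants in (iv) depend only on $\Omega$ and $g$, parts (c) and (d) of
Theorem~\ref{main} follow.

From now on constants may also depend on $K$, on $\mu$, and on the compact set under
consideration. Let $x\in\Ob\setminus\Sigma$ and $\delta>0$. By (iii), the energy of $u_n$
is bounded in some disc around $x$. By \eqref{coarea}, for large $n$ there are admissible
radii $r_n\le r_\delta$, bounded away from zero, with $F(x,r_n)\le\eta_\delta$. By
Proposition~\ref{eta}, on a fixed neighborhood of $x$ the maps $u_n$ and $g$ are within
$\delta$ of a unit vector $\ee_n$.

By the Arzel\`a--Ascoli theorem, a further subsequence converges to a continuous
$S^1$-valued map $u_*$, locally uniformly and weakly in $H^1_{loc}$ on
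$\Ob\setminus\Sigma$. Moreover $u_*=g$ on $\partial\Omega\setminus\Sigma$. The equation
$\Div(u_n\times\nabla u_n)=0$ passes to the limit, so $u_*$ is a harmonic map. By (ii) and
additivity, $B_r(p_i)$ has degree $\sigma$ for $u_n$ when $r$ is small and $n$ is large,
and this too passes to the limit. We have proved (a) and (b).

\section{Convergence up to the boundary}\label{sec:conv}

We need a linear estimate that is uniform in $\lambda$. Below, $\|\cdot\|$ is the supremum
norm and $[\,\cdot\,]_\mu$ is the H\"older seminorm, with $0<\mu<1$. We use the
interpolation inequality
\begin{equation}\label{interp}
t\|\nabla f\|\le\theta\,t^{1+\mu}[\nabla f]_\mu+C_\theta\osc f\qquad(\theta>0),
\end{equation}
both on $\Omega$ and on $\omega_{t/2}(x)$, for $t\le r_0$.

\begin{lemma}\label{linear}
Let $q=2/(1-\mu)$. Suppose that $\psi\in W^{2,q}(\Omega)$ has bounded support, vanishes on
$\partial\Omega\setminus\Gamma$, and satisfies $\partial_\nu\psi+\lambda\psi=h$ on
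$\Gamma$. Then for $0<t\le r_0$,
\[
t\|\nabla\psi\|+t^{1+\mu}[\nabla\psi]_\mu\le CN,\qquad
N=\|\psi\|+t^2\|\Delta\psi\|+t\|h\|+t^2\|\partial_\tau h\|,
\]
where $C$ depends only on $\Omega$ and $\mu$.
\end{lemma}

\begin{proof}
We first show that if $\psi$ and an extension $H$ of $h$ are supported in a sufficiently
small disc, then
\begin{equation}\label{Lq}
\|D^2\psi\|_{L^q}\le C\big(\|\Delta\psi\|_{L^q}+\|\nabla H\|_{L^q}+\|\nabla\psi\|_{L^q}\big).
\end{equation}
Away from $\Gamma$ this is the classical interior or Dirichlet estimate.

Consider next the half-plane $\{y_2>0\}$, with $(\lambda-\partial_2)\psi=H$ on $\{y_2=0\}$.
Let $\psi_0$ be the Newtonian potential of the odd extension of $\Delta\psi$. Then
$\psi_0=0$ on the boundary, and $\|D^2\psi_0\|_{L^q}\le C\|\Delta\psi\|_{L^q}$. The
functions $\psi_1=\psi-\psi_0$ and $Z=(\lambda-\partial_2)\psi_1$ are harmonic and tend to
zero at infinity, and $Z=H+\partial_2\psi_0$ on the boundary. The Calder\'on--Zygmund
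inequality, applied to the odd reflection of $Z-H-\partial_2\psi_0$, gives
$\|\nabla Z\|_{L^q}\le C\|\nabla(H+\partial_2\psi_0)\|_{L^q}$. Now
\[
\lambda\psi_1(y)=\int_0^\infty\lambda e^{-\lambda s}Z(y_1,y_2+s)\,ds
\]
is an average of translates of $Z$. Hence
$\|\lambda\nabla\psi_1\|_{L^q}\le\|\nabla Z\|_{L^q}$, and so
$\|\nabla\partial_2\psi_1\|_{L^q}\le2\|\nabla Z\|_{L^q}$. As
$\partial_{11}\psi_1=-\partial_{22}\psi_1$, this proves \eqref{Lq} in the half-plane.

In general, write $\Gamma$ locally as a graph $y_2=f(y_1)$ with $f(0)=f'(0)=0$, and flatten
it. This changes $\Delta\psi$ by $O(|f'||D^2\psi|+|\nabla\psi|)$. It changes $H$ by
$\mathbf b\cdot\nabla\psi$, where $\mathbf b\in C^1$ is independent of $\lambda$ and
$\mathbf b(0)=0$. On a small disc the second-order errors are absorbed, and \eqref{Lq}
follows.

It suffices to prove the lemma for small $t$. Let $\chi$ be a standard cutoff for
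$B_{t/2}(x)\subset B_t(x)$, and put $N'=N+t\|\nabla\psi\|$. The boundary datum of
$\chi\psi$ is $\chi h+\psi\partial_\nu\chi$. It has an extension $H$ supported in
$B_{2t}(x)$ with $|\nabla H|\le Ct^{-2}N'$, and $\Delta(\chi\psi)$ and $\nabla(\chi\psi)$
obey the same bound. So \eqref{Lq} and Morrey's inequality give
$t^{1+\mu}[\nabla\psi]_\mu\le CN'$ on $\omega_{t/2}(x)$. Since $x$ is arbitrary, the same
bound holds on $\Omega$. Finally, \eqref{interp} absorbs the term $t\|\nabla\psi\|$.
\end{proof}

Put $w=1-|u|^2\ge0$. From \eqref{EL},
\begin{equation}\label{weq}
-\Delta w+\frac{2|u|^2}{\eps^2}\,w=2|\nabla u|^2\ \text{ in }\Omega,\qquad
\partial_\nu w+\lambda w=\lambda|u-g|^2=\ell\,|\partial_\nu u|^2\ \text{ on }\Gamma .
\end{equation}

\begin{lemma}\label{nonlinear}
Let $r\le r_0$. Suppose that $\overline{\omega_r(x)}$ misses $S$ and that
$|\nabla u|\le2/r$ on it. Write $u=\rho e^{i\phi}$ there. Let $\beta$ be the supremum of
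$|u-g|$ on $\Gamma\cap B_r(x)$, with $\beta=0$ if this set is empty. Then on
$\omega_{r/2}(x)$, with $C$ depending only on $\Omega,g,\mu$,
\begin{gather}
r^{1+\mu}[\nabla\phi]_\mu\le C,\qquad
r^{1+\mu}[\nabla w]_\mu\le C\Big(1+\frac{r^2}{\eps^2}\Big),\label{n1}\\
\|w\|+\eps\|\nabla w\|+\eps^{1+\mu}[\nabla w]_\mu\le C\,\frac\eps r\Big(\frac\eps r+\beta\Big).
\label{n2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\zeta$ be a standard cutoff for $B_{r/2}(x)\subset B_r(x)$. On $\Gamma\cap B_r(x)$ we
have $\lambda|u-g|=|\partial_\nu u|\le2/r$.

\emph{The phase.} Lift $g=e^{i\gamma}$ on $\partial\Omega\cap B_r(x)$, choosing the branch
so that $\psi=\phi-\gamma$ is the principal argument of $z=u\bar g$. Extend $\gamma$ to
$B_r(x)$ with bounded first and second derivatives. (If the disc misses $\partial\Omega$,
take $\gamma=\phi(x)$.) Since $\Div(\rho^2\nabla\phi)=0$, we have
$|\psi|+r|\nabla\psi|+r^2|\Delta\psi|\le C$. On $\Gamma$,
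$\partial_\nu\phi=-\lambda\rho^{-1}\sin\psi$, that is,
\[
\partial_\nu\psi+\lambda\psi=-\partial_\nu\gamma+\lambda\operatorname{Im}\Big(\log z+\frac1z\Big).
\]
The derivative of $\log z+1/z$ is $(z-1)/z^2$, and $\lambda|z-1|\le2/r$. So the right side
is at most $C/r$, and its tangential derivative is at most $C/r^2$. Lemma~\ref{linear},
applied to $\zeta\psi$ with $t=r$, gives the first bound in \eqref{n1}.

\emph{The modulus.} Let $v=\zeta w$ and $L=-\Delta+2\rho^2\eps^{-2}$. By \eqref{weq},
$|Lv|\le C/r^2$. On $\Gamma$ we have $w\le2|u-g|$, so the datum
$h=\partial_\nu v+\lambda v=\zeta\lambda|u-g|^2+w\,\partial_\nu\zeta$ satisfies
$|h|\le C\beta/r$ and $|\partial_\tau h|\le C/r^2$. Lemma~\ref{linear} with $t=r$ gives the
second bound in \eqref{n1}.

Since $2\rho^2\ge\frac12$, we have $L(e^{-d/2\eps})\ge0$ where $d\le2r_0$, for small
$\eps$. Hence, for $C'$ large, the function
\[
\bar v=C'\Big(\frac{\eps^2}{r^2}+\frac{\eps\beta}r\,e^{-d/2\eps}\Big)
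\]
satisfies $L\bar v\ge Lv$ in $\omega_r(x)$ and $\partial_\nu\bar v+\lambda\bar v\ge h$ on
$\Gamma\cap B_r(x)$. On the rest of $\partial\omega_r(x)$ we have $v=0$. Testing with
$(v-\bar v)_+$ gives $0\le v\le\bar v$. Then $\eps^2\|\Delta v\|\le2\|v\|+C\eps^2/r^2$, and
Lemma~\ref{linear} with $t=\eps$ gives \eqref{n2}.
\end{proof}

\begin{proof}[Proof of \eqref{c1}--\eqref{c3}]
We first show that $\nabla u_n$ is locally bounded. Let $x\in\Ob$, and suppose that
$\overline{B_{2R}(x)}$ misses $\Sigma$. Let $y_n$ maximize $(R-|y-x|)\,|\nabla u_n(y)|$ on
$\overline{\omega_R(x)}$, and suppose that the maximum tends to infinity along a
subsequence. Then $r_n=1/|\nabla u_n(y_n)|\to0$, and $|\nabla u_n|\le2/r_n$ on
$\omega_{r_n}(y_n)$ for large $n$. So Lemma~\ref{nonlinear} applies on this set.

By uniform convergence, $\beta_n$ and the oscillations of $\phi_n$ and $w_n$ on
$\omega_{r_n}(y_n)$ tend to zero. By \eqref{n1} and \eqref{interp},
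$r_n|\nabla\phi_n(y_n)|\to0$. Pass to a subsequence along which either $r_n/\eps_n$ is
bounded or $\eps_n/r_n\to0$. In the first case $r_n|\nabla w_n(y_n)|\to0$ by \eqref{n1} and
\eqref{interp}. In the second case the same holds by \eqref{n2}. Since
$|\nabla u|\le|\nabla\phi|+|\nabla w|$, this contradicts $r_n|\nabla u_n(y_n)|=1$.

Thus Lemma~\ref{nonlinear} applies around each point of $\Ob\setminus\Sigma$ with a fixed
$r$, and with $\beta\le C\ell$. The phases are locally bounded in $C^{1,\mu}$ for every
$\mu<1$, which gives \eqref{c3}. On compact subsets of $\Ob\setminus\Sigma$ we also get
\begin{equation}\label{wfinal}
w\le C\eps(\eps+\ell),\qquad\|w\|_{C^{1,\mu}}\le C(\eps+\ell)\eps^{-\mu},\qquad
|u-g|\le C\ell\ \text{ on }\Gamma .
\end{equation}
Away from $\Gamma$ we have $\beta=0$, and $\ell$ may be omitted from these bounds. Since
$\ell=\eps^\alpha/K$ and $u=\sqrt{1-w}\,e^{i\phi}$, we obtain \eqref{c1} and \eqref{c2}.
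\end{proof}

\section{Renormalized Energies}\label{sec:W}

With $\cW$ as in \eqref{calW}, define
\[
W(a)=\inf_{U\in\cA(a)}\cW(U),
\]
and set $W(a)=+\infty$ if two of the $a_i$ coincide. The functions $W_\Omega$ and
$W_\Gamma$ are the restrictions of $W$ to $\Omega^\DD$ and $\Gamma^\DD$.

Let us check that this is the usual Renormalized Energy. Write $j(U)=U\times\nabla U$. Then
\[
\cW(U_ae^{ih})=\cW(U_a)+\int_\Omega j(U_a)\cdot\nabla h+\frac12\int_\Omega|\nabla h|^2 .
\]
The field $j(U_a)\in L^{4/3}(\Omega)$ is divergence free, so the middle term depends only
on the boundary values of $h$. These are prescribed up to a multiple of $2\pi$ on each
component. Hence the infimum is finite and is attained with $h$ harmonic. (In Problem II
one also minimizes, over the difference of the two multiples, a quadratic with positive
leading coefficient.) So $W(a)$ is the finite part of the Dirichlet energy of the optimal
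canonical harmonic map. This is the quantity that \cite{BBH2} and \cite{ABG} express
through the conjugate function.

Let $p=(p_1,\dots,p_\DD)$ and $\xi_n(y)=\min_i|y-x_{i,n}|$, and let $E_n$ be the energy
measure of $u_n$. Summing Proposition~\ref{loc}(iii) over dyadic annuli gives
\begin{equation}\label{weight}
\int_{\{\xi_n<\varrho\}}\xi_n^{1/2}\,dE_n\le C\varrho^{1/4}\qquad(0<\varrho\le1).
\end{equation}
By H\"older's inequality,
$\int|\nabla u_n|^{4/3}\le(\int\xi_n^{1/2}|\nabla u_n|^2)^{2/3}(\int\xi_n^{-1})^{1/3}$. So
$\nabla u_n$ is bounded in $L^{4/3}$ near each $p_i$.

\begin{lemma}\label{canon}
$u_*=U_pe^{ih}\in\cA(p)$, with $h$ harmonic in $\Omega$.
\end{lemma}

\begin{proof}
By the $L^{4/3}$ bound, $u_*\in W^{1,4/3}_{loc}(\Ob)$ and $\Div j(u_*)=0$ in all of
$\Omega$. By (b), for small $r$ we may write $u_*=U_pe^{ih}$ in $\omega_r(p_i)$, with $h$
single-valued and in $W^{1,4/3}$. As $\nabla h=j(u_*)-j(U_p)$ is divergence free, $h$ is
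harmonic. If $p_i\in\Omega$, it is therefore smooth near $p_i$.

Let $p_i\in\Gamma$. On each side of $p_i$, the trace of $h$ is a lifting of the Lipschitz
map $g\overline{U_p}$. The two liftings agree at $p_i$, because the phases of $u_*$ and of
$U_p$ both increase by $2\pi\sigma+O(r)$ along $C_r(p_i)$. So the trace has a Lipschitz
extension $H$. For a cutoff $\zeta$ near $p_i$, the function $\zeta(h-H)$ lies in
$W^{1,4/3}_0$, and its Laplacian lies in $L^{4/3}+W^{-1,4}\subset W^{-1,4}$. By \eqref{iso},
applied in $\Omega$ intersected with a large disc, $h\in W^{1,4}$ near $p_i$.

Thus $u_*\overline{U_p}$ is continuous on $\Ob$. It has degree zero on $\Gamma$, so it has
a global phase $h$, which is harmonic and lies in $W^{1,4}_{loc}(\Ob)$. By
Proposition~\ref{loc}(iii), $\nabla h\in L^2(\Omega)$. In Problem III, a harmonic function
with finite Dirichlet integral has a limit at infinity.
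\end{proof}

Part (e) is a special case of the next statement, which also covers mixed configurations.

\begin{proposition}\label{minW}
Let $a$ consist of distinct points of $\Omega\cup\Gamma$, with $a_i\in\Gamma$ exactly when
$p_i\in\Gamma$. Then $\cW(u_*)\le\cW(U)$ for every $U\in\cA(a)$. In particular,
$W(p)\le W(a)$.
\end{proposition}

\begin{proof}
We define maps $T_i$ near $p_i$ with $T_i(p_i)=a_i$. If $p_i\in\Omega$, let $T_i$ be a
translation. If $p_i\in\Gamma$, let $T_i$ shift the arclength coordinate along $\Gamma$ and
preserve the distance to $\Gamma$. This is a $C^1$ diffeomorphism, and an isometry on
$\Gamma$. Its differential at $y$ is within $Cd(y)$ of a rotation, and within $C|y-p_i|$ of
$DT_i(p_i)$.

In both cases the complex quotient $(T_i(y)-a_i)/(y-p_i)$ is Lipschitz and nonvanishing
near $p_i$. By Lemma~\ref{canon}, it follows that
\[
U\circ T_i=e^{if_i}u_*\quad\text{near }p_i,\qquad\text{with }f_i\in W^{1,4}.
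\]
If $p_i\in\Gamma$, this gives $g\circ T_i=e^{if_i}g$ on $\Gamma$.

Fix a small $\varrho$ and write $\omega^i=\omega_\varrho(p_i)$. Let $\zeta$ be a cutoff
equal to $1$ on each $B_\varrho(p_i)$ and supported in $\bigcup_iB_{2\varrho}(p_i)$. For
large $n$ define a competitor $v_n$ by
\[
v_n\circ T_i=e^{if_i}u_n\ \text{ in }\omega^i,\qquad
v_n\circ T_i=e^{if_i}u_*\,(u_n/u_*)^\zeta\ \text{ in }\omega_{2\varrho}(p_i)\setminus\omega^i,
\]
and by $v_n=U$ elsewhere. The power is the principal one. Below, $o_\varrho(1)$ denotes
quantities that are independent of $n$ and tend to $0$ with $\varrho$. The energy of a set
$\omega^i$ or $T_i\omega^i$ includes the adjacent arc of $\Gamma$.

\emph{Outside the cores.} On the transition annuli, $u_n/u_*\to1$ in $C^1$. By
\eqref{wfinal}, $1-|v_n|^2=o(\eps_n)$ there, and $|v_n-g|\le C\ell_n$ on $\Gamma$. So both
penalty terms vanish in the limit. The set $T_i\omega^i$ lies between the sets
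$\omega_{\varrho(1\pm C\varrho)}(a_i)$. Hence the energy of $v_n$ outside
$\bigcup_iT_i\omega^i$ converges to
\[
\frac12\int_{\Omega\setminus\bigcup_iT_i\omega^i}|\nabla U|^2
=\pi k\ln\frac1\varrho+\cW(U)+o_\varrho(1).
\]
By Fatou's lemma, the energy of $u_n$ outside $\bigcup_i\omega^i$ has lower limit at least
$\pi k\ln\frac1\varrho+\cW(u_*)+o_\varrho(1)$.

\emph{In the cores.} The anchoring terms of $v_n$ and $u_n$ are equal. A change of variables
therefore gives
\[
E_{\eps_n}(v_n;T_i\omega^i)-E_n(\omega^i)\le
C\int_{\omega^i}\big(|\nabla u_n||\nabla f_i|+|\nabla f_i|^2\big)
+C\,\mathbf 1_{\{p_i\in\Gamma\}}\int_{\omega^i}d\;dE_n .
\]
The first term is $o_\varrho(1)$, since $\nabla u_n$ is bounded in $L^{4/3}$ and
$\nabla f_i\in L^4$. In the second, $d\le\xi_n+C\ell_n^2$ on $\omega^i$ by
Proposition~\ref{loc}(iv). By \eqref{weight} and Lemma~\ref{upper}, this term is at most
$C\varrho^{1/4}+C\ell_n^2\ln(1/\ell_n)$.

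Since $E_{\eps_n}(u_n)\le E_{\eps_n}(v_n)$, letting $n\to\infty$ gives
$\cW(u_*)\le\cW(U)+o_\varrho(1)$. Now let $\varrho\to0$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{The boundary layer}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $\partial_\nu u_*(x)\ne0$. Since $\alpha<1$, we have $\eps=o(\ell)$, and \eqref{wfinal}
gives $w_n(x)\le C\eps_n\ell_n$. By \eqref{weq} and the $C^1$ convergence,
\[
\partial_\nu w_n(x)=\ell_n|\partial_\nu u_n(x)|^2-\lambda_nw_n(x)\ge c\,\ell_n
\]
for large $n$. Along the inner normal, therefore,
\[
0\le w_n(x-t\nu)\le C\eps_n\ell_n-c\,\ell_nt+[\nabla w_n]_\mu\,t^{1+\mu},
\]
where the seminorm is taken on any fixed neighborhood of $x$. Choosing $t=2C\eps_n/c$ gives
\[
[\nabla w_n]_\mu\ge c'\ell_n\eps_n^{-\mu}=c'K^{-1}\eps_n^{\alpha-\mu},
\]
which does not tend to zero if $\mu\ge\alpha$. But convergence of $u_n$ to $u_*$ in
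$C^{1,\mu}$ would force $w_n=1-|u_n|^2\to0$ in $C^{1,\mu}$.

It remains to find such a point $x$. Suppose that $\partial_\nu u_*\equiv0$ on
$\Gamma\setminus\Sigma$. Write $j(u_*)=\nabla^\perp\Phi$ locally, where
$\nabla^\perp=(-\partial_2,\partial_1)$. Then $\Phi$ is locally constant on
$\Gamma\setminus\Sigma$.

If $p_i\in\Gamma$, Lemma~\ref{canon} shows that near $p_i$ the function
$\Phi-2\sigma\ln|y-p_i|$ is in $W^{1,4}$, hence bounded. So $\Phi$ cannot be constant on an
arc ending at $p_i$, a contradiction.

In Problem I with $\Sigma\subset\Omega$, the function $\Phi$ is globally defined, and it
equals $\sum_i\ln|y-p_i|$ plus a harmonic function. Being subharmonic and constant on
$\Gamma$, it attains its maximum at every point of $\Gamma$. Hence
$g\times\partial_\tau g=\partial_\nu\Phi\ge0$ everywhere on $\Gamma$, contrary to the
hypothesis.
\end{proof}

\end{document}
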